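\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cov}{\operatorname{Cov}}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Log-correlated fields on arbitrary index sets]{Log-correlated Gaussian fields and branching random walks on arbitrary index sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the maximum of a log-correlated Gaussian field, over an arbitrary subset of a doubling metric space and with an arbitrary external field, can be coupled with the maximum of a branching random walk so that the difference is bounded in $L^1$. The walk lives on a random system of dyadic cubes; a fixed system will not do. As an application we obtain tightness and Bramson's logarithmic correction on sets of positive $\alpha$-dimensional Hausdorff measure whose covering numbers are $O(r^{-\alpha})$.
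\end{abstract}

\section{Introduction}

Since the work of Bolthausen, Deuschel and Giacomin \cite{BDG}, it has been a guiding principle that a Gaussian field with logarithmic correlations has the same maximum as a branching random walk. For the planar discrete Gaussian free field in a box, Bramson and Zeitouni \cite{BZ} established this up to a bounded error. Their theorem has been extended to general log-correlated fields \cite{Ac,DRZ,Ma} and to random environments \cite{SZ}. In these results the index set fills a positive proportion of a Euclidean box, and the two maxima are seen to agree because each of them can be computed. In particular, the lower bound comes from a second moment estimate for paths that stay below an explicit barrier.

Much less is known on thin sets. Kahane's theory \cite{Ka} relates the leading order to the dimension, and Lacoin \cite{La} has constructed critical chaos on singular measures under a capacity condition. For a general set there is no explicit barrier to work with, and these works leave open whether the principle itself remains valid. We show that it does, with a bounded error and without any homogeneity of the set.

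More precisely, let $T$ be an $e^{-n}$-separated subset of a doubling space of unit diameter, and let $X$ have covariance $\min(n,\log(1/d(x,y)))+O(1)$ on $T$. We show that, for every function $h$ on $T$, the law of $\max(h+X)$ is at bounded Wasserstein distance from that of $\max(h+S)$, where $S$ is the Gaussian branching random walk on a typical random dyadic tree of $T$. The bound is independent of $n$, $T$ and $h$. For comparison, Talagrand's majorizing measure theorem \cite{Ta} reduces the expected maximum of any Gaussian process to a tree up to a multiplicative constant. Here the error is additive, while the maximum is typically of order $n$.

Let us explain the difficulty and our way around it. A tree separates some very close points at an early generation, so that $S$ is less correlated than $X$. At positive temperature this gives one of the two inequalities by Gaussian interpolation. For the other, one could discard the points near the boundaries of the cubes, but doing so in every generation causes an error proportional to $n$. Bramson and Zeitouni average the covariance of the tree over translations. This produces a convenient field, whose maximum must still be estimated.

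We average the maximum itself, over random dyadic cubes of the kind introduced in metric spaces by Hyt\"onen and Martikainen \cite{HM}, and we replace the generations of $S$ one at a time by the layers of a smooth field. Each replacement may lower the maximum. To pay for it, we let an auxiliary noise travel from the root of the tree to the leaves. At each step this noise becomes independent on smaller cubes, which raises the maximum. If a small set is rarely cut, the gain exceeds the loss in the sense of stochastic domination, and so no error accumulates. We have not seen this device elsewhere.

When the noise reaches the leaves, it acts like a positive temperature. To remove it we prove a freezing estimate: on any tree of bounded degree, with any external field, the free energy at a fixed low temperature is within a constant of the maximum in expectation. For the free field in a box, much finer information on the near-maxima is due to Ding and Zeitouni \cite{DZ}.

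Section \ref{sec:main} contains the precise statement, and Sections \ref{sec:cubes}--\ref{sec:synth} contain its proof. In Section \ref{sec:appl} we deduce the expansion $\sqrt{2\alpha}\,n-\frac{3}{2\sqrt{2\alpha}}\log n+O(1)$ on sets of dimension $\alpha$.

\section{Preliminaries and the main result}\label{sec:main}

\subsection{Index sets}
An \emph{index set of resolution} $n\ge1$ is a finite metric space $(T,d)$ with $e^{-n}\le d(x,y)\le1$ for $x\ne y$. Balls are closed, and a set is $r$-separated if its distinct points are at distance at least $r$. We call $T$ $N$-doubling if every ball is covered by $N$ balls of half the radius. A ball of radius $\lambda r$ then contains at most $C(N,\lambda)$ points of an $r$-separated set. We put $L=C(N,10)$.

\subsection{Log-correlated fields}
Write $K(x,y)=-\log\max(d(x,y),e^{-n})$. A centered Gaussian field $X$ on $T$ is \emph{log-correlated with constant $A$} if
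\[
 |\E X(x)X(y)-K(x,y)|\le A\qquad\text{for all }x,y\in T.
\]
The basic example is the discrete Gaussian free field in a square, suitably normalized and restricted to any set of vertices at macroscopic distance from the boundary.

\subsection{Dyadic systems and branching random walks}
Let $0<\delta\le1/6$, and put
\[
 \sigma^2=\log(1/\delta)>1,\qquad m=\lceil n/\sigma^2\rceil .
\]
A \emph{dyadic system} is a sequence $\D=(\D_0,\dots,\D_m)$ of partitions of $T$, each refining the previous one, such that $\D_0=\{T\}$, $\D_m$ consists of singletons, and
\begin{itemize}
\item[(D1)] $\diam Q\le6\delta^k$ for $Q\in\D_k$;
\item[(D2)] each $Q\in\D_k$, $k<m$, contains at most $D$ members of $\D_{k+1}$.
\end{itemize}
The members of $\D_k$ are the cubes of generation $k$, and $Q_k(x)$ is the one containing $x$. Cubes of different generations are regarded as distinct. A \emph{random dyadic system with parameters} $(\delta,D,\theta)$ satisfies in addition
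\begin{itemize}
\item[(D3)] if $1\le k<m$ and $\diam E\le10\delta^{k+1}$, then
\[
 \mathbf E\big[\#\{Q\in\D_k:Q\cap E\ne\emptyset\}\,\big|\,\D_{k+1},\dots,\D_m\big]\le1+\theta .
\]
\end{itemize}
Here and below, $\mathbf E$ is the expectation over the system, and $\E$ is the expectation over all other variables, which are independent of it. Proposition \ref{cubes} shows that such systems exist for every $\theta>0$, with $\delta$ and $D$ depending only on $N$ and $\theta$.

Attach independent $\mathcal N(0,\sigma^2)$ variables $g_Q$ to the cubes. The \emph{branching random walk} of $\D$ is
\[
 S^{\D}(x)=\sum_{k=1}^m g_{Q_k(x)} .
\]
If $x\ne y$ share their cube of generation $k$, then $k\sigma^2\le\log(6/d(x,y))$ by (D1). Hence
\begin{equation}\label{treecov}
 \E S^\D(x)S^\D(y)\le K(x,y)+\log6\quad(x\ne y),\qquad 0\le\E S^\D(x)^2-n\le\sigma^2 .
\end{equation}

\subsection{Maxima and free energies}
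Fix a function $h\colon T\to\R$, the external field. For a field $Y$ on $T$ and $\beta>0$, set
\[
 M(Y)=\max_{x\in T}\big(h(x)+Y(x)\big),\qquad
 \Phi_\beta(Y)=\frac1\beta\log\sum_{x\in T}e^{\beta(h(x)+Y(x))} .
\]
Then $M(Y)\le\Phi_\beta(Y)$, and $\Phi_\beta(Y)$ is non-increasing in $\beta$. If $\gamma$ and $\gamma_x$, $x\in T$, are independent standard Gumbel variables, independent of $Y$, then
\begin{equation}\label{gumbel}
 \max_x\big(h(x)+Y(x)+\gamma_x/\beta\big)\quad\text{has the law of}\quad\Phi_\beta(Y)+\gamma/\beta .
\end{equation}
This follows at once from $\PP(\gamma\le t)=\exp(-e^{-t})$.

For integrable real random variables $U$ and $V$, let $W(U,V)$ be the Wasserstein distance of their laws. It is the infimum of $\E|U-V|$ over all couplings, and also the supremum of $|\E\varphi(U)-\E\varphi(V)|$ over $1$-Lipschitz functions $\varphi$.

\subsection{Constants}
The letter $C$ denotes constants that depend only on $N$, $A$, $\delta$ and $D$, and may change from line to line. They never depend on $n$, $T$ or $h$.

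\begin{thm}\label{main}
For every $N$ there is $\theta>0$ with the following property. Let $T$ be an $N$-doubling index set, let $X$ be log-correlated on $T$ with constant $A$, and let $\D$ be a random dyadic system on $T$ with parameters $(\delta,D,\theta)$. Then, for every external field,
\begin{equation}\label{mainW}
 \mathbf E\,W\big(M(X),M(S^\D)\big)\le C .
\end{equation}
Moreover, $\E M(X)\le\E M(S^\D)+C$ for every dyadic system $\D$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(i)] In particular,
\[
 \E M(X)=\min_{\D}\E M(S^\D)+O(1),
\]
where the minimum is over the systems satisfying (D1) and (D2). The law of $M(S^\D)$ is given by a one-dimensional recursion: one convolves distribution functions with a Gaussian and multiplies over the children of a cube.
\item[(ii)] Any two log-correlated fields on $T$ have maxima at bounded Wasserstein distance. This is not a formal consequence of the definition, since for general Gaussian fields a bounded change of covariance can change the maximum by the order $\sqrt{\log\#T}$.
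\item[(iii)] The randomization is necessary. If $T$ consists of two points at distance $e^{-n}$ that lie in different cubes of the first generation, and $h=0$, then $\E M(X)=O(1)$, while $\E M(S^\D)$ is of order $\sqrt n$.
\item[(iv)] The same statement holds for free energies; see Corollary \ref{free}.
\end{itemize}
\end{rem}

\section{Random cubes and a smooth field}\label{sec:cubes}

We build the cubes from a parent relation between nets, as Christ \cite{Ch} did. Following \cite[Section 10]{HM}, we randomize each generation independently and estimate the probability of a cut conditionally on the finer generations. The use of a random radius for this purpose is taken from Hyt\"onen and Tapiola \cite{HT}.

\begin{prop}\label{cubes}
Let $\theta>0$ and $\delta\le\frac1{16}\min(1,\theta L^{-2})$. Then $T$ carries a random dyadic system with parameters $(\delta,D,\theta)$, where $D$ depends only on $N$ and $\delta$. For $k\ge1$, the number of cubes of generation $k$ is at most the cardinality of some $\delta^k$-separated subset of $T$.
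\end{prop}

\begin{proof}
For $1\le k\le m$, fix an ordered maximal $\delta^k$-separated set $Z_k\subset T$. Note that $Z_m=T$. Let $r_k$, $1\le k<m$, be independent and uniform on $[\delta^k,2\delta^k]$. The parent of $y\in Z_{k+1}$ is the first $z\in Z_k$ with $d(y,z)\le r_k$. Let $p_k(x)\in Z_k$ be the ancestor of $x\in T$, and let $\D_k$ consist of the non-empty fibres of $p_k$. Since $d(x,p_k(x))\le\sum_{j\ge k}2\delta^j\le3\delta^k$, we have (D1). The children of a cube of generation $k$ correspond to distinct points of $Z_{k+1}$ in a ball of radius $2\delta^k$, which gives (D2).

For (D3), condition on $r_{k+1},\dots,r_{m-1}$. The set $E'=p_{k+1}(E)$ has diameter at most $16\delta^{k+1}\le\delta^k$. At most $L$ points $z\in Z_k$ lie within $2\delta^k$ of $E'$, and only these can be parents of its points. For each such $z$, the numbers $d(y,z)$, $y\in E'$, lie in an interval of length $16\delta^{k+1}$, which contains $r_k$ with probability at most $16\delta$. If $r_k$ misses all these intervals, the points of $E'$ have the same parent. The expected number of cubes meeting $E$ is therefore at most $1+16L^2\delta$.
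\end{proof}

We also need a log-correlated field that is a sum of layers with finite range of dependence.

\begin{lem}\label{smooth}
There are independent centered Gaussian fields $G_1,\dots,G_m$ on $T$ such that $\E G_k(x)^2=\sigma^2$,
\[
 \E G_k(x)G_k(y)=0\qquad\text{if }d(x,y)\ge\delta^{k+1},
\]
and $G=\sum_kG_k$ is log-correlated with a constant depending only on $N$ and $\delta$.
\end{lem}

\begin{proof}
Let $\epsilon=\delta^{k+1}$, and let $Z$ be a maximal $\epsilon/4$-separated set. Define $f_x\in\ell^2(Z)$ by $f_x(z)=(\epsilon/2-d(x,z))^+$. Then $\|f_x\|\ge\epsilon/4$ and $\|f_x-f_y\|\le\sqrt{2L}\,d(x,y)$. The unit vectors $v_x=f_x/\|f_x\|$ thus satisfy
\[
 0\le1-\langle v_x,v_y\rangle\le\|v_x-v_y\|\le Cd(x,y)/\epsilon ,
\]
and they are orthogonal if $d(x,y)\ge\epsilon$. Let $G_k$ have covariance $\sigma^2\langle v_x,v_y\rangle$.

Suppose that $\delta^{j+1}<d(x,y)\le\delta^j$, so that $0\le j\le m$. The layers with $k\ge j$ contribute nothing to $\E G(x)G(y)$, and a layer with $k<j$ contributes $\sigma^2+O(\delta^{j-k-1})$. The sum is $j\sigma^2+O(1)=K(x,y)+O(1)$. Finally, $\E G(x)^2=m\sigma^2=n+O(1)$.
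\end{proof}

\section{Comparison at positive temperature}

The next lemma is a form of the interpolation method of Slepian and Kahane \cite{Ka}. It holds on any finite set.

\begin{lem}\label{interp}
Let $Y^0,Y^1$ be centered Gaussian fields and $\Delta=\Cov Y^1-\Cov Y^0$. Suppose that $\Delta(x,y)\le a$ and $|\Delta(x,x)|\le a$ for all $x,y$. Let $\beta\ge1$ and $\Gamma=\E\Phi_\beta(Y^1)-\E\Phi_\beta(Y^0)$. Then
\[
 \Gamma\ge-\beta a,\qquad W\big(\Phi_\beta(Y^1),\Phi_\beta(Y^0)\big)\le2\Gamma+4\beta a+2 .
\]
\end{lem}

\begin{proof}
Take the fields independent, and put $Y^t=\sqrt t\,Y^1+\sqrt{1-t}\,Y^0$ and $\Phi^t=\Phi_\beta(Y^t)$. Let $w_x=\exp\big(\beta(h(x)+Y^t(x)-\Phi^t)\big)$ be the Gibbs weights, and write
\[
 U_t=\sum_xw_x\Delta(x,x),\qquad V_t=\sum_{x,y}w_xw_y\Delta(x,y).
\]
If $\varphi$ is smooth with $|\varphi'|,|\varphi''|\le1$, Gaussian integration by parts gives
\[
 \frac d{dt}\E\varphi(\Phi^t)=\frac12\E\big[\beta\varphi'(\Phi^t)(U_t-V_t)+\varphi''(\Phi^t)V_t\big].
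\]
We have $|U_t|\le a$ and $V_t\le a$. Let $J=\int_0^1\E(a-V_t)\,dt\ge0$. The choice $\varphi(t)=t$ gives $\Gamma\ge\beta J/2-\beta a$, and hence the first claim. Since $|V_t|\le a+(a-V_t)$, we obtain for general $\varphi$ that
\[
 |\E\varphi(\Phi^1)-\E\varphi(\Phi^0)|\le\tfrac12\big(\beta a+(\beta+1)(a+J)\big)\le2\Gamma+4\beta a .
\]
Finally, a $1$-Lipschitz function differs by at most $1$ from its convolution with the standard Gaussian density, and this convolution is an admissible $\varphi$.
\end{proof}

\section{Freezing on trees}

In this section the dyadic system is fixed, and only (D2) is used. We start with a random walk conditioned to stay above a barrier of bounded slope.

\begin{lem}\label{barrier}
Let $g_1,\dots,g_m$ be independent $\mathcal N(0,\sigma^2)$ variables, let $s>0$, and let $\beta\ge1-\log\PP(g_1>s+1)$. Let $\xi$ be an independent exponential variable of mean $1/\beta$, and $R_j=\xi+g_1+\dots+g_j$. If $B\ge0$ and $-\infty\le b_j\le B+sj$ for all $j$, then
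\[
 \E\big[\xi\,\big|\,R_j>b_j\text{ for }1\le j\le m\big]\le B+2 .
\]
\end{lem}

\begin{proof}
The conditional density of $(R_0,\dots,R_m)$, where $R_0=\xi$, is a product of functions of one variable and of the factors $\exp(r_{j-1}r_j/\sigma^2)$. It therefore satisfies $\rho(r\vee r')\rho(r\wedge r')\ge\rho(r)\rho(r')$. By the FKG inequality \cite{KR}, increasing functions are positively correlated under such a density. Conditioning further on the increasing event $\{R_j>B+sj\text{ for all }j\}$ can thus only increase the mean of $\xi$. So we may assume that $b_j=B+sj$.

The conditional density of $\xi$ on $(0,\infty)$ is now proportional to $e^{-\beta t}p(t)$, where
\[
 p(t)=\PP(t+g_1+\dots+g_j>B+sj\text{ for }1\le j\le m).
\]
By asking that the first step exceed $s+1$, we see that $p(B)\ge\PP(g_1>s+1)\,p(B+1)$. The function $p$ is log-concave by Pr\'ekopa's theorem \cite{Pr}, so $p(t+1)\le e^{\beta-1}p(t)$ for all $t\ge B$. Hence the conditional probability of $\xi>B+i$ is at most $e^{-i}$ for $i=0,1,\dots$, and the claim follows.
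\end{proof}

\begin{prop}\label{freeze}
There is $\beta_0=\beta_0(D,\sigma)\ge2$ such that
\[
 \E\Phi_\beta(S^\D)\le\E M(S^\D)+7
\]
for all $\beta\ge\beta_0$, every dyadic system and every external field.
\end{prop}

\begin{proof}
Put $s=4\log D+\sigma^2+2$, and let $\beta_0\ge2$ be as large as Lemma \ref{barrier} requires. Let $\xi_x$ be independent exponential variables of mean $1/\beta$, and let $x^*$ be the almost surely unique maximizer of $Y(x)=h(x)+S^\D(x)+\xi_x$. A standard Gumbel variable has positive mean and is stochastically smaller than a standard exponential one. Thus \eqref{gumbel} gives
\[
 \E\Phi_\beta(S^\D)\le\E Y(x^*)\le\E M(S^\D)+\E\xi_{x^*},
\]
and it remains to show that $\E\xi_{x^*}\le7$.

We read the walk from the leaves upwards. For $1\le j\le m$, define
\begin{align*}
 R_j(x)&=\xi_x+\sum_{k=m-j+1}^mg_{Q_k(x)},\\
 b_j(x)&=\max\big\{h(y)+R_j(y)-h(x):\ y\in Q_{m-j}(x)\setminus Q_{m-j+1}(x)\big\},
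\end{align*}
with $\max\emptyset=-\infty$. Almost surely, $x=x^*$ if and only if $R_j(x)>b_j(x)$ for all $j$. Moreover, $(b_j(x))_j$ is independent of $\xi_x$ and $(R_j(x))_j$. Let $B(x)=\max_j(b_j(x)-sj)^+$. We apply Lemma \ref{barrier} conditionally on $(b_j(x))_j$ and sum over $x$, which gives
\begin{equation}\label{xiB}
 \E\xi_{x^*}\le2+\E B(x^*).
\end{equation}

Fix $j$ and $z>0$. Let $u(z)=\PP(R_j(x)>z)$, which does not depend on $x$. We claim that
\begin{equation}\label{btail}
 \PP(b_j(x^*)>2z)\le2D^{2j}u(z).
\end{equation}
The variable $R_j(x)$ has a log-concave density, so $u$ is log-concave \cite{Pr}. Since also $u(0)\ge1/2$, we have
\begin{equation}\label{logc}
 u(a^++z)\le2u(a)u(z)\qquad\text{for }-\infty\le a<\infty .
\end{equation}

For $Q\in\D_{m-j}$, let $V_Q$ be $\max_{y\notin Q}Y(y)$ minus the sum of the first $m-j$ increments of the walk, which are common to all points of $Q$. Then $V_Q$ is independent of $(R_j(y))_{y\in Q}$, and $x^*\in Q$ exactly when $h(y)+R_j(y)>V_Q$ for some $y\in Q$. In particular,
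\begin{equation}\label{pQ}
 \PP(h(y)+R_j(y)>V_Q)\le\PP(x^*\in Q)\qquad\text{for every }y\in Q .
\end{equation}
If $x^*\in Q$ and $b_j(x^*)>2z$, then there are $x$ and $y$ in different children of $Q$ such that
\begin{equation}\label{event}
 h(x)+R_j(x)>V_Q,\qquad R_j(x)>2z,\qquad h(y)+R_j(y)-h(x)>2z .
\end{equation}
We bound the probability of \eqref{event} for a fixed pair $(x,y)$.

Suppose first that $h(y)-h(x)\le z$. Then \eqref{event} forces $R_j(y)>z$, an event independent of $R_j(x)$ and $V_Q$. By \eqref{pQ} applied to $x$, the probability is at most $u(z)\PP(x^*\in Q)$.

Suppose next that $h(y)-h(x)>z$. Then \eqref{event} forces $R_j(x)>(V_Q-h(y))^++z$. By \eqref{logc}, and \eqref{pQ} applied to $y$, the probability is at most
\[
 2u(z)\,\E u(V_Q-h(y))\le2u(z)\PP(x^*\in Q).
\]
There are at most $D^{2j}$ pairs in each $Q$, and $\sum_Q\PP(x^*\in Q)=1$. This proves \eqref{btail}.

Since $\beta\ge2$, we have $u(z)\le e^{-z}\E e^{R_j(x)}\le2e^{-z+j\sigma^2/2}$. Taking $2z=sj+t$ and recalling the choice of $s$, we obtain
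\[
 \PP(B(x^*)>t)\le4e^{-t/2}\sum_{j\ge1}e^{-j},\qquad t>0 .
\]
Thus $\E B(x^*)\le5$, and \eqref{xiB} completes the proof.
\end{proof}

\section{Estimates for two dependent points}

We now introduce the auxiliary noise. Given $\lambda\ge1$, put $\kappa=\lambda\sigma^2$ and
\begin{equation}\label{noise}
 \eta=\xi/\lambda-\kappa\xi',
\end{equation}
where $\xi$ and $\xi'$ are independent standard exponential variables. The next lemma says that, once this noise is added, a second point always improves the chance of exceeding a level, however strongly its Gaussian part is correlated with that of the first. It is essential that the constant does not depend on $\sigma$ or $\lambda$.

\begin{lem}\label{pair}
There is an absolute constant $c\in(0,1)$ with the following property. Let $(g,g')$ be jointly Gaussian with $\mathcal N(0,\sigma^2)$ marginals, and let $\eta,\eta'$ be independent copies of \eqref{noise}, independent of $(g,g')$. Then, for all $s,s'\in\R$,
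\[
 \PP(g+\eta\le s,\ g'+\eta'\le s')\le\PP(g+\eta\le s)\,\PP(g'+\eta'\le s')^c .
\]
\end{lem}

\begin{proof}
Let $F(t)=\PP(\eta\le t)$ and $\bar F=1-F$. Conditioning on $\xi$ and on $\xi'$, respectively, shows that
\[
 F(t+y)\le e^{|y|/\kappa}F(t),\qquad\bar F(t+y)\le e^{\lambda|y|}\bar F(t).
\]
We shall use the bounds $\E e^{t|g|}\le2e^{t^2\sigma^2/2}$ and $\E e^{-t|g|}\ge e^{-t\sigma}$ for $t\ge0$. Since $\sigma\le\kappa$, the weight $w=F(s-g)/\E F(s-g)$ satisfies
\[
 \tfrac14e^{-|g|/\kappa}\le w\le e^{1+|g|/\kappa},\qquad\E w^2\le2e^4<11^2 .
\]
Let $H=\{g'+\eta'\le s'\}$ and $p=\PP(H)$. The conditional probability of $H$ given $g+\eta\le s$ is $q=\E[w1_H]$, and we must show that $q\le p^c$.

If $p\le11^{-4}$, the Cauchy--Schwarz inequality gives $q\le11\sqrt p\le p^{1/4}$. For larger $p$ we study the complement of $H$. We have
\[
 \E\big[e^{\lambda|g|}\,\big|\,H^c\big]
 =\frac{\E\big[e^{\lambda|g|}\bar F(s'-g')\big]}{\E\bar F(s'-g')}
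 \le\frac{\E e^{\lambda|g|+\lambda|g'|}}{\E e^{-\lambda|g'|}}
 \le2e^{2\lambda^2\sigma^2+\lambda\sigma}\le e^{4\lambda\kappa}.
\]
Two applications of Jensen's inequality give $\E[\,|g|\mid H^c]\le4\kappa$, and then $\E[w\mid H^c]\ge c_0:=e^{-4}/4$. As $\E w=1$, it follows that $q\le1-c_0(1-p)\le e^{-c_0(1-p)}$. Since $\log(1/p)\le10(1-p)$ for $11^{-4}\le p\le1$, we may take $c=c_0/10$.
\end{proof}

From now on we fix $\theta=c/L$. This is the number in Theorem \ref{main}.

\section{Exchanging one generation at a time}

The following lemma is the heart of the proof. On its left side, both the Gaussian increment and the noise are constant on random cubes. On its right side, the increment is smooth and the noise lives on the next generation.

\begin{lem}\label{step}
Let $f\colon T\to\R$ and $\epsilon>0$. Let $\mathcal P$ be a fixed partition of $T$, and let $\mathcal Q$ be a random coarser partition such that
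\[
 \mathbf E\,\#\{Q\in\mathcal Q:Q\cap E\ne\emptyset\}\le1+\theta\qquad\text{whenever }\diam E\le10\epsilon .
\]
Let $G'$ be a Gaussian field with $\mathcal N(0,\sigma^2)$ marginals whose values at distance at least $\epsilon$ are uncorrelated. Let $g_Q$ be $\mathcal N(0,\sigma^2)$ variables and $\eta_Q,\eta_P$ copies of \eqref{noise}, all independent of each other and of $G'$. Then, for every $t\in\R$,
\[
 \mathbf E\,\PP\Big(\max_x\big[f(x)+g_{Q(x)}+\eta_{Q(x)}\big]\le t\Big)
 \ge\PP\Big(\max_x\big[f(x)+G'(x)+\eta_{P(x)}\big]\le t\Big),
\]
where $Q(x)\in\mathcal Q$ and $P(x)\in\mathcal P$ are the cells containing $x$.
\end{lem}

\begin{proof}
In each cell of $\mathcal P$, keep only one point at which $f$ is maximal. This does not change the left side and can only increase the right side. So we may assume that $\mathcal P$ consists of singletons. Define
\[
 \nu(x)=-\log\PP(f(x)+g+\eta\le t)\in(0,\infty),
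\]
where $g\sim\mathcal N(0,\sigma^2)$ and $\eta$ are independent. This is an increasing function of $f(x)$. By independence and Jensen's inequality, the left side equals
\[
 \mathbf E\exp\Big(-\sum_{Q\in\mathcal Q}\max_Q\nu\Big)\ge\exp\Big(-\mathbf E\sum_{Q\in\mathcal Q}\max_Q\nu\Big).
\]

Choose a point $a_1$ at which $\nu$ is maximal, and let $E_1$ be the set of points at distance less than $5\epsilon$ from $a_1$. Remove $E_1$ and repeat with the remaining points. We obtain a partition into sets $E_i$ of diameter at most $10\epsilon$, and $5\epsilon$-separated points $a_i\in E_i$ that maximize $\nu$ on $E_i$. Let $I$ be the set of indices for which $E_i\ne\{a_i\}$. For $i\in I$, let $b_i$ maximize $\nu$ on $E_i\setminus\{a_i\}$.

If $E_i$ meets $l$ cells of $\mathcal Q$, the maxima of $\nu$ on the $l$ pieces add up to at most $\nu(a_i)+(l-1)\nu(b_i)$. The second term is absent when $i\notin I$. Therefore the left side is at least
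\begin{equation}\label{left}
 \exp\Big(-\sum_i\nu(a_i)-\theta\sum_{i\in I}\nu(b_i)\Big).
\end{equation}

We turn to the right side. If $d(b_i,b_j)<5\epsilon$, then $d(b_i,a_j)<10\epsilon$. For a given $i$ this happens for at most $L$ indices $j$, including $j=i$. By greedy colouring, the points $b_i$ split into at most $L$ families, each $5\epsilon$-separated. One of these families, indexed by $I'\subset I$, satisfies
\[
 \sum_{i\in I'}\nu(b_i)\ge\frac1L\sum_{i\in I}\nu(b_i).
\]
Restrict the maximum to the points $a_i$ and the points $b_j$, $j\in I'$, all of which are distinct. Each $a_i$ is at distance less than $\epsilon$ from at most one such $b_j$, and conversely. These points therefore fall into singletons and pairs $\{a_i,b_j\}$, with distinct groups at distance at least $\epsilon$.

The variables belonging to distinct groups are independent. Applying Lemma \ref{pair} to each pair, we see that the right side is at most
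\[
 \exp\Big(-\sum_i\nu(a_i)-c\sum_{i\in I'}\nu(b_i)\Big).
\]
Since $\theta=c/L$, this does not exceed \eqref{left}.
\end{proof}

\begin{prop}\label{exchange}
Let $\D$ be a random dyadic system with parameters $(\delta,D,\theta)$, and let $G$ be the field of Lemma \ref{smooth}. For every $\beta\ge1$,
\[
 \mathbf E\,\E M(S^\D)\le\E\Phi_\beta(G)+2\beta\sigma^2+1 .
\]
\end{prop}

\begin{proof}
Take $\lambda=2\beta$ in \eqref{noise}, and attach independent copies $\eta_Q$ to the cubes. For $1\le k\le m$, let
\[
 M_k=\max_x\Big[h(x)+\sum_{j<k}G_j(x)+\eta_{Q_k(x)}+\sum_{j\ge k}g_{Q_j(x)}\Big].
\]
Fix $k<m$. Condition on $\D_{k+1},\dots,\D_m$, on the variables $g_Q$ of these generations, and on $G_1,\dots,G_{k-1}$. By (D3), Lemma \ref{step} applies with $\epsilon=\delta^{k+1}$, $\mathcal P=\D_{k+1}$, $\mathcal Q=\D_k$, $G'=G_k$ and
\[
 f(x)=h(x)+\sum_{j<k}G_j(x)+\sum_{j>k}g_{Q_j(x)} .
\]
It shows that $M_k$ is stochastically smaller than $M_{k+1}$. Consequently $\mathbf E\,\E M_1\le\mathbf E\,\E M_m$.

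Evaluating the expression in $M_1$ at the maximizer of $h+S^\D$, which is independent of the noise, we get
\[
 \E M_1\ge\E M(S^\D)+\E\eta\ge\E M(S^\D)-2\beta\sigma^2 .
\]
At the other end, the values of $G_m$ are independent, because $\delta^{m+1}\le e^{-n}$. Thus $M_m$ has the law of $\max_x(h(x)+G(x)+\eta_x)$ with independent $\eta_x$. Since $\E e^{\beta\eta}\le\E e^{\xi/2}=2$, Jensen's inequality gives
\[
 \E M_m\le\frac1\beta\,\E\log\sum_xe^{\beta(h(x)+G(x)+\eta_x)}\le\E\Phi_\beta(G)+\frac{\log2}\beta .\qedhere
\]
\end{proof}

\section{Synthesis}\label{sec:synth}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta=\beta_0$ be given by Proposition \ref{freeze}. By \eqref{treecov}, Lemma \ref{interp} applies to $Y^0=X$ and $Y^1=S^\D$ with $a\le C$. Hence, for every dyadic system,
\begin{equation}\label{upper}
 \E M(X)\le\E\Phi_\beta(X)\le\E\Phi_\beta(S^\D)+C\le\E M(S^\D)+C .
\end{equation}
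This proves the last assertion of the theorem.

Put $\bar M=\mathbf E\,\E M(S^\D)$. Apply Proposition \ref{exchange} with $2\beta$ in place of $\beta$, and then Lemma \ref{interp} to $Y^0=G$ and $Y^1=X$. This gives
\begin{equation}\label{lower}
 \bar M\le\E\Phi_{2\beta}(G)+C\le\E\Phi_{2\beta}(X)+C .
\end{equation}
The inequality $\sum_xe^{2\beta y_x}\le e^{\beta\max y}\sum_xe^{\beta y_x}$ shows that
\[
 M(X)\ge2\Phi_{2\beta}(X)-\Phi_\beta(X).
\]
By \eqref{lower}, and \eqref{upper} averaged over $\D$, it follows that $\E M(X)\ge\bar M-C$. Thus the four numbers
\begin{equation}\label{four}
 \E M(X),\qquad\E\Phi_\beta(X),\qquad\mathbf E\,\E\Phi_\beta(S^\D),\qquad\mathbf E\,\E M(S^\D)
\end{equation}
are within $C$ of each other.

Since $M(Y)\le\Phi_\beta(Y)$, we have $W(M(Y),\Phi_\beta(Y))\le\E\Phi_\beta(Y)-\E M(Y)$ for $Y=X$ and for $Y=S^\D$. By Lemma \ref{interp},
\[
 W\big(\Phi_\beta(X),\Phi_\beta(S^\D)\big)\le2\big(\E\Phi_\beta(S^\D)-\E\Phi_\beta(X)\big)+C .
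\]
Add these three estimates and average over $\D$. In view of \eqref{four}, this proves \eqref{mainW}.
\end{proof}

Since the external field is arbitrary, the result extends to all temperatures.

\begin{cor}\label{free}
Under the assumptions of Theorem \ref{main}, for every $\beta>0$,
\[
 \mathbf E\,W\big(\Phi_\beta(X),\Phi_\beta(S^\D)\big)\le C(1+1/\beta).
\]
Moreover, $\E\Phi_\beta(X)\le\E M(X)+C$ for $\beta\ge\beta_0$.
\end{cor}

\begin{proof}
Apply \eqref{mainW} conditionally on the Gumbel variables $\gamma_x$, with the external field $h(x)+\gamma_x/\beta$. Averaging over these variables does not increase the bound, as is clear from the dual formula for $W$. The first claim now follows from \eqref{gumbel}. The second follows from \eqref{four} and the monotonicity of $\Phi_\beta$.
\end{proof}

With $h=\beta^{-1}\log\mu-\beta n/2$, the corollary compares the logarithmic total masses of Gaussian multiplicative chaos and of the log-normal cascade on $\D$, for an arbitrary measure $\mu$ with support $T$.

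\section{Application to sets of dimension $\alpha$}\label{sec:appl}

We finish with a case in which the tree problem can be solved explicitly. In this section $h=0$, and the constants may also depend on $a$ and $\alpha$.

\begin{thm}\label{dim}
Let $\alpha>0$ and $a\ge1$. Let $T$ be an $N$-doubling index set of resolution $n$, and suppose that
\begin{itemize}
\item[(a)] for $e^{-n}\le r\le1$, every $r$-separated subset of $T$ has at most $ar^{-\alpha}$ points;
\item[(b)] there is a probability measure $\mu$ on $T$ with $\mu(B(x,r))\le ar^\alpha$ for all $x\in T$ and $r\ge e^{-n}$.
\end{itemize}
If $X$ is log-correlated on $T$ with constant $A$, then
\[
 \E\big|\max_TX-\tau_n\big|\le C(N,A,a,\alpha),\qquad\tau_n=\sqrt{2\alpha}\,n-\frac3{2\sqrt{2\alpha}}\log n .
\]
\end{thm}

We use two known results about trees. Let $M^b_m$ be the maximum of the branching random walk on the $b$-ary tree of height $m$, with $\mathcal N(0,\sigma^2)$ increments. By Addario-Berry and Reed \cite{AR},
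\begin{equation}\label{AR}
 \sup_{m\ge1}\E\Big|M^b_m-\sigma\Big(m\sqrt{2\log b}-\frac{3\log m}{2\sqrt{2\log b}}\Big)\Big|<\infty .
\end{equation}

The second is the domination theorem of Pemantle and Peres \cite{PP}. Consider two trees of the same height, labelled with independent variables of a common law. Suppose that the second is spherically symmetric and has at least as many vertices as the first in every generation. Then the second is at least as likely as the first to contain a path whose labels lie in a prescribed Borel set. In particular, its branching random walk has the stochastically larger maximum.

\begin{proof}[Proof of Theorem \ref{dim}]
Fix a large integer $b$, depending only on $N$ and $\alpha$, and put $\delta=b^{-1/\alpha}$. Let $\D$ be the system of Proposition \ref{cubes}. Since $\log b=\alpha\sigma^2$ and $m\sigma^2=n+O(1)$, the estimate \eqref{AR} says that $\E|M^b_m-\tau_n|\le C$. By Theorem \ref{main}, it suffices to prove, for each realization of $\D$, that
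\begin{equation}\label{goal}
 \E(M(S^\D)-\tau_n)^+\le C\qquad\text{and}\qquad\E M(S^\D)\ge\tau_n-C .
\end{equation}

By (a), we have $\#\D_k\le ab^k$ for $1\le k\le m$. The domination theorem shows that $M(S^\D)$ is stochastically smaller than the maximum of $\lceil a\rceil$ independent copies of $M^b_m$. This gives the first half of \eqref{goal}.

For the second half we pass through the circle
\[
 T'=\{ib^{-m}:0\le i<b^m\}\subset\R/\Z .
\]
This is an index set of resolution $m\log b$ with an absolute doubling constant. Let $K'$ be its logarithmic kernel, and let $X'$ be the log-correlated field on $T'$ given by Lemma \ref{smooth} with the ratio $1/b$.

Rotate the $b$-adic arcs of $T'$ by a uniformly random element of $T'$. The resulting system satisfies (D1) and (D2) with the ratio $1/b$ and $D=b$. A set of diameter at most $10b^{-k-1}$ lies in an arc containing at most $21$ division points of generation $k+1$. Given the finer generations, each of these is a division point of generation $k$ with probability $1/b$. So (D3) holds with $21/b$ in place of $\theta$. The tree is always $b$-ary, and its increments have variance $\log b=\alpha\sigma^2$. For large $b$, Theorem \ref{main} therefore yields
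\begin{equation}\label{circle}
 \alpha^{-1/2}\,\E\max_{T'}X'\ge\E M^b_m-C\ge\tau_n-C .
\end{equation}

Now order $T$ so that every cube of $\D$ is an interval. In this order, divide $[0,1)$ into half-open intervals of lengths $\mu(\{x\})$. For $t\in T'$, let $x(t)$ be the point whose interval contains $t$. A cube of generation $k\ge1$ lies in a ball of radius $\delta^{k-1}\ge e^{-n}$, so by (b) its measure is at most $ab^{1-k}$. This has two consequences.
\begin{itemize}
\item Each point of $T$ has at most $ab+1$ preimages in $T'$.
\item If $x(t)$ and $x(t')$ share a cube of generation $k$, then $|t-t'|\le ab^{1-k}$, and hence $k\sigma^2\le K'(t,t')/\alpha+C$.
\end{itemize}
By the second fact, Lemma \ref{interp} applies on $T'$ to $Y^0=\alpha^{-1/2}X'$ and $Y^1(t)=S^\D(x(t))$, with a bounded parameter. Take $\beta=\beta_0$. Using also the first fact and Proposition \ref{freeze}, we get
\[
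 \E\max_{T'}Y^0\le\E\Phi_\beta(Y^0)\le\E\Phi_\beta(Y^1)+C\le\E\Phi_\beta(S^\D)+C\le\E M(S^\D)+C .
\]
Together with \eqref{circle}, this proves the second half of \eqref{goal}.
\end{proof}

Let $E\subset(0,1)^2$ be a compact set of positive $\alpha$-dimensional Hausdorff measure that can be covered by $O(r^{-\alpha})$ balls of radius $r$ for all $r\le1$. Self-similar sets with the open set condition, such as the von Koch curve, are of this kind. Let $T$ consist of the points of $\ell^{-1}\Z^2$ within distance $1/\ell$ of $E$ in the maximum norm, and put $n=\log\ell$. Then (a) holds, and (b) follows from Frostman's lemma.

Consider the discrete Gaussian free field on the square with mesh $1/\ell$, normalized to have variance $\log\ell+O(1)$ in the bulk. By Theorem \ref{dim}, its maximum over $T$ equals
\[
 \sqrt{2\alpha}\,\log\ell-\frac3{2\sqrt{2\alpha}}\log\log\ell
\]
plus a term that is bounded in $L^1$ as $\ell\to\infty$. When $E$ is a square, this is the bulk form of the theorem of Bramson and Zeitouni \cite{BZ}, here derived from \eqref{AR} by comparison alone. For fractal sets we have not found the statement in the literature.

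\begin{thebibliography}{BDG}

\bibitem[Ac]{Ac} J. Acosta, \emph{Tightness of the recentered maximum of log-correlated Gaussian fields}, Electron. J. Probab. \textbf{19} (2014).

\bibitem[AR]{AR} L. Addario-Berry and B. Reed, \emph{Minima in branching random walks}, Ann. Probab. \textbf{37} (2009), 1044--1079.

\bibitem[BDG]{BDG} E. Bolthausen, J.-D. Deuschel and G. Giacomin, \emph{Entropic repulsion and the maximum of the two-dimensional harmonic crystal}, Ann. Probab. \textbf{29} (2001), 1670--1692.

\bibitem[BZ]{BZ} M. Bramson and O. Zeitouni, \emph{Tightness of the recentered maximum of the two-dimensional discrete Gaussian free field}, Comm. Pure Appl. Math. \textbf{65} (2012), 1--20.

\bibitem[Ch]{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem[DRZ]{DRZ} J. Ding, R. Roy and O. Zeitouni, \emph{Convergence of the centered maximum of log-correlated Gaussian fields}, Ann. Probab. \textbf{45} (2017), 3886--3928.

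\bibitem[DZ]{DZ} J. Ding and O. Zeitouni, \emph{Extreme values for two-dimensional discrete Gaussian free field}, Ann. Probab. \textbf{42} (2014), 1480--1515.

\bibitem[HM]{HM} T. Hyt\"onen and H. Martikainen, \emph{Non-homogeneous $Tb$ theorem and random dyadic cubes on metric measure spaces}, J. Geom. Anal. \textbf{22} (2012), 1071--1107.

\bibitem[HT]{HT} T. Hyt\"onen and O. Tapiola, \emph{Almost Lipschitz-continuous wavelets in metric spaces via a new randomization of dyadic cubes}, J. Approx. Theory \textbf{185} (2014), 12--30.

\bibitem[Ka]{Ka} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec \textbf{9} (1985), 105--150.

\bibitem[KR]{KR} S. Karlin and Y. Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions}, J. Multivariate Anal. \textbf{10} (1980), 467--498.

\bibitem[La]{La} H. Lacoin, \emph{Critical Gaussian multiplicative chaos for singular measures}, Stochastic Process. Appl. \textbf{175} (2024).

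\bibitem[Ma]{Ma} T. Madaule, \emph{Maximum of a log-correlated Gaussian field}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015), 1369--1431.

\bibitem[PP]{PP} R. Pemantle and Y. Peres, \emph{Domination between trees and application to an explosion problem}, Ann. Probab. \textbf{22} (1994), 180--194.

\bibitem[Pr]{Pr} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem[SZ]{SZ} F. Schweiger and O. Zeitouni, \emph{The maximum of log-correlated Gaussian fields in random environment}, Comm. Pure Appl. Math. \textbf{77} (2024), 2778--2859.

\bibitem[Ta]{Ta} M. Talagrand, \emph{Regularity of Gaussian processes}, Acta Math. \textbf{159} (1987), 99--149.

\end{thebibliography}

\end{document}
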